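\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\laurser}[1]{(\!(#1)\!)}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

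\begin{document}

\title{Large monodromy of $p$-divisible groups by perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_0$ be a $p$-divisible group over an algebraically closed field of
characteristic $p$, and suppose that some deformation of $G_0$ attains a
new slope $\lambda$ with multiplicity one. Achter and Norman proved that,
unless $\lambda=(s-1)/s$ with $s\ge2$, the deformation can be chosen to
have large monodromy in slope $\lambda$. We give a short proof which works
for every slope. It consists of multiplying the Frobenius of the given
deformation by $1+p^NX$, where $X$ is a matrix of new variables, and
computing the monodromy to first order in $p^N$. The same method treats
principally quasi-polarized groups.
\end{abstract}

\maketitle

\section{Introduction}

Up to isogeny, the simple $p$-divisible groups over an algebraically closed
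field of characteristic $p$ are indexed by the fractions
$\lambda=r/s\in[0,1]$, written in lowest terms \cite{manin}. A model
$H_\lambda$ over $\ff_p$ is given, in covariant Dieudonn\'e theory, by the
relation $F^{s-r}=V^r$. Its geometric endomorphism ring $\calo_{H_\lambda}$
is an order in a central division algebra $D_\lambda$ over $\rat_p$, whose
Brauer class has order $s$. If $G$ is a $p$-divisible group over a field
$K\supset\overline\ff_p$, the number $m_\lambda$ of factors $H_\lambda$ in
$G_{\overline K}$ is the \emph{multiplicity} of the slope $\lambda$.

Gross \cite{gross} introduced the right $D_\lambda$-vector space
$V^\lambda(G)=\Hom(H_{\lambda,\overline K},G_{\overline K})\otimes\rat$.
The action of $\gal(K)=\aut(\overline K/K)$ on it is a continuous
representation
\[
\rho:\gal(K)\longrightarrow
\aut_{D_\lambda}(V^\lambda(G))\cong\gl_{m_\lambda}(D_\lambda),
\]
the \emph{$\lambda$-monodromy} of $G$. It is called \emph{large} if its
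image is commensurable with $\gl_{m_\lambda}(\calo_{H_\lambda})$. The image
is compact, so this just means that it is open.

Throughout, $k$ is an algebraically closed field of characteristic $p$. A
\emph{deformation} of a $p$-divisible group $G_0/k$ is a $p$-divisible
group with special fiber $G_0$ over a complete noetherian local domain of
characteristic $p$ with residue field $k$. The slopes, Newton polygon and
monodromy of a deformation are those of its generic fiber.

The subject begins with Igusa's theorem \cite{igusa} that an ordinary
deformation of a supersingular elliptic curve has large monodromy. Gross
\cite{gross}, Chai \cite{chai} and Phillips \cite{phillips} studied
one-dimensional groups of greater height. For universal deformations, the
monodromy of the \'etale part was determined by Strauch \cite{strauch},
Tian \cite{tian} and Lau \cite{lautate}. Bhatnagar \cite{bhatnagar} has
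recently proved an analogue of Igusa's theorem for unit root
$F$-isocrystals near an isoclinic point. The work closest to this note is
that of Achter and Norman \cite{an}, who allow an arbitrary $G_0$ and make
the following definition.

\begin{definition}\label{defattain}
A deformation $G$ of $G_0$ \emph{attains} $\lambda$ if $\lambda$ has
multiplicity one in $G$, and each smaller slope of $G$ has the same
multiplicity in $G$ and in $G_0$. If such a $G$ exists, $\lambda$ is
\emph{attainable} from $G_0$.
\end{definition}

We give a new proof of their main theorem
\cite[Theorems 1.2 and 4.1]{an}, without their hypothesis that
$\lambda\ne(s-1)/s$ for all $s\ge2$.

\begin{theorem}\label{thintro}
Let $G_0$ be a $p$-divisible group over $k$. If $\lambda$ is attainable
from $G_0$ and is not a slope of $G_0$, then some deformation of $G_0$ over
a power series ring over $k$ attains $\lambda$ and has large
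$\lambda$-monodromy.
\end{theorem}

The same hypothesis can be dropped from the polarized variant
\cite[Theorem 1.4]{an}. A principally quasi-polarized (pqp) group is a
$p$-divisible group $G$ together with a self-dual isomorphism
$\Phi:G\to G^t$.

\begin{theorem}\label{thintropqp}
Let $(G_0,\Phi_0)$ be a pqp $p$-divisible group over $k$. If $\lambda$ is
attained by a pqp deformation of $(G_0,\Phi_0)$ and is not a slope of
$G_0$, then some pqp deformation of $(G_0,\Phi_0)$ over a power series ring
over $k$ attains $\lambda$ and has large $\lambda$-monodromy.
\end{theorem}

The proof in \cite{an} uses Oort's deformation theorems \cite{oorttexel} to
reduce to the smallest slope of a group with $a$-number one. It then
computes three graded pieces of the monodromy group in Oort's coordinates
on a Newton stratum \cite{oortnpfg}. Slope zero is handled separately, by
de Jong's extension theorem \cite{dejong}. None of this is needed here. We
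take the deformation supplied by the hypothesis, restrict it to a curve,
and replace its Frobenius $F$ by $(1+p^NX)F$. To first order in $p^N$, the
new monodromy is governed by the \emph{linear} equation $Y-FYF^{-1}=X$. If
the first order terms failed to span $D_\lambda$, a nonzero element of
$D_\lambda$ would be orthogonal to them. Artin--Schreier theory shows that
such an element has no pole on the curve. It therefore specializes, and
makes $\lambda$ a slope of $G_0$.

Three of the ingredients have precedents. That a small change in $F$ does
not change an isocrystal is a weak form of the boundedness principle of
Manin and Traverso; see \cite{vasiu}. The use of a new variable with a
polar coefficient to produce Artin--Schreier extensions appears in
\cite[Section 3.5]{an}. Obtaining a contradiction by specializing a
homomorphism is the pattern of \cite[Lemma 4.5]{an}. Our method does not
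compute the index of the monodromy group, which the calculation of
\cite[Section 3]{an} does in the special case treated there.

Section two collects standard facts on isocrystals, displays and $p$-adic
Lie groups. Section three contains the perturbation argument, and section
four deduces Theorem \ref{thintro}. Polarizations are added in section
five. The lemma on Artin--Schreier equations is proved in an appendix.

\section{Background on $p$-divisible groups}

\subsection{Isocrystals and slopes}

For a perfect ring $\Lambda$ of characteristic $p$, put
$B(\Lambda)=W(\Lambda)[1/p]$. We write $\sigma$ for the Frobenius and
$\ang a$ for the Teichm\"uller lift of $a$. A nonzero element of
$B(\Lambda)$ has a unique expansion $\sum_{j\ge m}p^j\ang{a_j}$ with
$a_m\neq0$, and its norm is $p^{-m}$. Vectors and matrices carry the
maximum norm. The symbol $O(p^{2N})$ stands for $p^{2N}$ times a quantity
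which stays bounded as $N\to\infty$.

An isocrystal over an algebraically closed field $L$ is a
finite-dimensional $B(L)$-vector space $M$ with a $\sigma$-linear bijection
$F$. We use the following consequences of the Dieudonn\'e--Manin
classification \cite{manin}, \cite[Chapter IV]{demazure}.
\begin{itemize}
\item There is a functorial slope decomposition $M=\bigoplus_\mu M_\mu$,
and $M_{r/s}$ has a basis fixed by $p^{-r}F^s$. Hence $v\in M$ lies in
$M_{r/s}$ if and only if the set $\{(p^{-r}F^s)^mv: m\in\integ\}$ is
bounded.
\item Enlarging the algebraically closed field $L$ creates no new
homomorphisms between isocrystals.
\end{itemize}

\begin{lemma}\label{lemsolve}
Let $(E,\phi)$ be an isocrystal over $L$, normed by a choice of basis.
There is a constant $c\ge1$ such that every $Z\in E$ can be written as
$Y-\phi(Y)$ with $|Y|\le c|Z|$.
\end{lemma}

\begin{proof}
Different bases give equivalent norms, so we may assume that $E$ has a
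single slope $r/s$ and that the basis is fixed by $p^{-r}\phi^s$. Since
$\phi$ is bounded and $1-\phi^s=(1-\phi)(1+\phi+\dots+\phi^{s-1})$, it is
enough to solve $y-p^r\sigma^s(y)=z$ in $B(L)$ with $|y|\le|z|$. If $r>0$,
take $y=\sum_{m\ge0}(p^r\sigma^s)^mz$. If $r<0$, take
$y=-\sum_{m\ge1}(p^r\sigma^s)^{-m}z$. If $r=0$, solve one $p$-adic digit at
a time, using that $a\mapsto a-a^{p^s}$ maps $L$ onto $L$.
\end{proof}

\subsection{Displays}\label{subsecdisplay}

Let $R$ be a local ring of characteristic $p$, and let $\mathsf v$ be the
Verschiebung of $W(R)$. A display over $R$ is a quadruple $(P,Q,F,F_1)$ of
the following kind \cite{zink}. The $W(R)$-module $P$ is finite and free,
and $Q$ is the preimage of a direct summand of $P\otimes_{W(R)}R$. The maps
$F:P\to P$ and $F_1:Q\to P$ are $\sigma$-linear, $F_1(Q)$ generates $P$,
and $F_1(\mathsf v(w)y)=wF(y)$ for $w\in W(R)$ and $y\in P$.

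There is a functor from $p$-divisible groups to displays which commutes
with base change and duality, and for which $(P,F)$ is the covariant
Dieudonn\'e module when $R$ is a perfect field
\cite[Proposition 2.1 and Remark 2.3]{laudisp}. For artinian $R$, it is an
equivalence between groups whose special fiber is local (that is,
connected) and displays whose special fiber is nilpotent
\cite[Theorem C]{laudisp}; see also \cite{zink}. The same then holds for
complete noetherian $R$, since both $p$-divisible groups and displays over
$R$ amount to compatible systems over the rings $R/\idm^j$.

Let $G$ be a $p$-divisible group of height $h$ over $k\powser t$ with local
special fiber $G_0$. Choose a basis of its display and write $F=b\sigma$;
the matrix $b$ is invertible over $W(k\powser t)[1/p]$. Let
$R=k\powser{t,x_1,\dots,x_n}$, and let $(P,Q,F,F_1)$ be the display of
$G_R$. Suppose that $g\in\mat_h(W(R))$ becomes the identity at $x=0$. Then
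$g$ is invertible, since $W(R)$ is local, and $(P,Q,gF,gF_1)$ again
satisfies the axioms above. At $x=0$ it is the display of $G$. It is
therefore the display of a deformation of $G_0$ over $R$, which we denote
by $G^g$.

\subsection{Open subgroups}

\begin{lemma}\label{lemopen}
Let $D$ be a finite-dimensional $\rat_p$-algebra, and let $\Theta$ be a
subset which generates $D$ as a Lie algebra over $\rat_p$. Let
$(\calh_N)$ be a sequence of compact subgroups of $D^\times$. Suppose that
for each $\theta\in\Theta$ there are $u_N\in\calh_N$ with
$u_N=1+p^N\theta+O(p^{2N})$. Then $\calh_N$ is open for all large $N$.
\end{lemma}

\begin{proof}
A closed subgroup of a $p$-adic Lie group is a Lie subgroup
\cite[Part II, V.9]{serre}. For large $N$ the Lie algebra of $\calh_N$
contains $p^{-N}\log u_N$, which tends to $\theta$. Choose a basis of $D$
consisting of elements of $\Theta$ and their iterated brackets. It remains
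a basis when the finitely many elements of $\Theta$ involved are moved
slightly. So the Lie algebra of $\calh_N$ is $D$ for large $N$.
\end{proof}

\section{A special case}\label{secspecial}

In this section $G_0$ is local of height $h$, and $G$ is a deformation of
$G_0$ over $k\powser t$, with Frobenius $F=b\sigma$. We assume that
$\lambda=r/s$ has multiplicity one in $G$ and is not a slope of $G_0$. Put
\[
R=k\powser{t,x_{ij}:1\le i,j\le h},\qquad K=\Frac R,\qquad
X=(\ang{x_{ij}})\in\mat_h(W(R)).
\]

\begin{lemma}\label{lemspecial}
For all large $N$, the deformation $G^{1+p^NX}$ has the same Newton polygon
as $G$ and has large $\lambda$-monodromy.
\end{lemma}

We first fix notation. Let $C$ be an algebraic closure of $k\laurser t$.
Its valuation ring $\calo_C$ is perfect, with residue field $k$. Let
\begin{equation}\label{eqdefs}
S=\bigcup_{C'}\calo_{C'}\powser{x}\subset C\powser x,
\end{equation}
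where $C'$ runs over the finite extensions of $k\laurser t$ in $C$ and $x$
denotes the family of new variables. Let $L$ be an algebraic closure of
$\Frac S$. As $S$ is integral over $R$, the field $L$ is an algebraic
closure of $K$. We shall only use the subgroup $\Gamma=\aut(L/\Frac S)$ of
$\gal(K)$, which fixes both $K$ and $C$. It acts isometrically on matrices
over $B(L)$, entry by entry.

The isocrystal of $G_L$ is $M=B(L)^h$ with the operator $F$. The algebra
$E=\mat_h(B(L))$ is an isocrystal under
\[
\phi(Z)=FZF^{-1}=b\,\sigma(Z)\,b^{-1},
\]
and $\phi$ commutes with $\Gamma$. The ring of invariants $E^\phi$ is
$\End(M,F)$. Since $(M,F)$ is defined over $C$, we have
$E^\phi\subset\mat_h(B(C))$, so $\Gamma$ acts trivially on $E^\phi$. Let
$e$ be the projector onto $M_\lambda$, a central idempotent of $E^\phi$
with trace $s$, and put
\[
D=eE^\phi=\End(M_\lambda,F).
\]
Because $\lambda$ has multiplicity one, $D\cong D_\lambda$ is a division
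algebra, with identity element $e$.

For $Z\in E$ we have $\tr\phi(Z)=\sigma(\tr Z)$. Thus the \emph{trace form}
$\tr(\delta\delta')$ on $D$ takes values in $\rat_p$. It is nondegenerate
on $D$, and on any division subalgebra of $D$, because
$\tr(\delta\delta^{-1})=s\ne0$.

\subsection{Perturbing the Frobenius}

With section five in mind, we allow a more general perturbation than
$1+p^NX$.

\begin{lemma}\label{lemperturb}
Let $\Xi\in\mat_h(W(R))$, and let $g_N=1+p^N\Xi+O(p^{2N})$ be matrices over
$W(R)$ which become the identity at $x=0$. Let $Y\in E$ satisfy
$Y-\phi(Y)=\Xi$. Then
\[
\theta(\gamma)=e(\gamma Y-Y)
\]
lies in $D$ for all $\gamma\in\Gamma$. If $\theta(\Gamma)$ generates $D$ as
a Lie algebra, then for all large $N$ the deformation $G^{g_N}$ has the
same Newton polygon as $G$ and has large $\lambda$-monodromy.
\end{lemma}

\begin{proof}
Since $\gamma$ fixes $\Xi$, we have $\gamma Y-Y\in E^\phi$. This proves the
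first assertion.

Next we find, for large $N$, a matrix $U_N\in E$ such that
\begin{equation}\label{equ}
U_N=g_N\,\phi(U_N),\qquad U_N=1+p^NY+O(p^{2N}).
\end{equation}
Put $\Delta(U)=g_N\phi(U)-U$. The equation for $Y$ gives
$\Delta(1+p^NY)=O(p^{2N})$. Given any $U$, use Lemma \ref{lemsolve} to
write $\Delta(U)=Z-\phi(Z)$ with $|Z|\le c|\Delta(U)|$. Then also
$|\phi(Z)|\le c|\Delta(U)|$, and
\[
\Delta(U+Z)=(g_N-1)\phi(Z),\qquad\text{so}\qquad
|\Delta(U+Z)|\le c\,|g_N-1|\,|\Delta(U)|.
\]
Take $N$ so large that $c|g_N-1|<1$, and repeat this correction starting
from $1+p^NY$. The process converges to a zero of $\Delta$, and the total
correction has norm at most $c|\Delta(1+p^NY)|$. This proves \eqref{equ}.

For large $N$ the matrix $U_N$ is invertible, and $U_NF=g_NFU_N$. So $U_N$
is an isomorphism from $(M,F)$ to the isocrystal $(M,g_NF)$ of
$(G^{g_N})_L$, and the two Newton polygons agree.

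Let $V$ be the space of homomorphisms from the isocrystal of
$H_{\lambda,L}$ to $(M,F)$. Its elements are defined over $C$, hence fixed
by $\Gamma$, and $\aut_{D_\lambda}(V)=D^\times$. The map $f\mapsto U_Nf$
identifies $V$ with $V^\lambda(G^{g_N})$. Thus the $\lambda$-monodromy of
$G^{g_N}$ becomes a representation $\rho_N:\gal(K)\to D^\times$. For
$\gamma\in\Gamma$ we have $\gamma(U_Nf)=\gamma(U_N)f$, and
$U_N^{-1}\gamma(U_N)\in E^\phi$ by \eqref{equ}. Therefore
\[
\rho_N(\gamma)=e\,U_N^{-1}\gamma(U_N)=e+p^N\theta(\gamma)+O(p^{2N}).
\]
Now apply Lemma \ref{lemopen} to the images of the $\rho_N$.
\end{proof}

\subsection{Endomorphisms without poles}

Consider the $\rat_p$-algebra
\[
\cala=E^\phi\cap\mat_h(B(\calo_C)).
\]
The next lemma is where we use that $\lambda$ is not a slope of $G_0$.

\begin{lemma}\label{lempole}
$\cala\cap D=0$.
\end{lemma}

\begin{proof}
Suppose that $0\ne\delta\in\cala\cap D$. The minimal polynomial of $\delta$
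in the division algebra $D$ has nonzero constant term. So $e$ is a
$\rat_p$-linear combination of positive powers of $\delta$, and
$e\in\cala$.

The reduction map $B(\calo_C)\to B(k)$ commutes with $\sigma$, does not
increase norms, and carries $F$ to the Frobenius $F_0$ of $G_0$. Since
$\tr e=s$, some column $v$ of $e$ has nonzero reduction $v_0$. The vectors
$(p^{-r}F^s)^mv$, for $m\in\integ$, lie in $B(\calo_C)^h$, because $F$ is
bijective on that module. They form a bounded set, because
$v\in M_\lambda$. Their reductions $(p^{-r}F_0^s)^mv_0$ are then bounded as
well. Hence $\lambda$ is a slope of $G_0$, a contradiction.
\end{proof}

\subsection{Calculation of the Galois action}

From now on $Y\in E$ is a fixed solution of $Y-\phi(Y)=X$. One exists by
Lemma \ref{lemsolve}.

\begin{lemma}\label{lemtrace}
Let $\alpha\in E^\phi$. If $\tr(\alpha(\gamma Y-Y))=0$ for all
$\gamma\in\Gamma$, then $\alpha\in\cala$.
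\end{lemma}

\begin{proof}
Since $\Gamma$ fixes $\alpha$, the hypothesis says that it fixes
$z=\tr(\alpha Y)$. Moreover
\[
z-\sigma(z)=\tr\bigl(\alpha(Y-\phi(Y))\bigr)=\tr(\alpha X)
=\sum_{i,j}\alpha_{ji}\ang{x_{ij}},
\]
with $\alpha_{ji}\in B(C)$. By Lemma \ref{lemas}, each $\alpha_{ji}$ lies
in $B(\calo_C)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemspecial}]
Put $\theta(\gamma)=e(\gamma Y-Y)$. If $\delta\in D$ is orthogonal to
$\theta(\Gamma)$ for the trace form, then $\delta\in\cala$ by Lemma
\ref{lemtrace}, and so $\delta=0$ by Lemma \ref{lempole}. Thus
$\theta(\Gamma)$ spans $D$, and Lemma \ref{lemperturb} applies with
$\Xi=X$.
\end{proof}

\section{Main result}\label{secmain}

Whether a deformation of $G_0$ attains $\lambda$ depends only on its Newton
polygon. Theorem \ref{thintro} is therefore a consequence of the following
statement, in which nothing is assumed about the slopes below $\lambda$.

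\begin{theorem}\label{thmain}
Let $G$ be a deformation of a $p$-divisible group $G_0/k$. Suppose that
$\lambda$ has multiplicity one in $G$ and is not a slope of $G_0$. Then
some deformation of $G_0$ over a power series ring over $k$ has the same
Newton polygon as $G$ and has large $\lambda$-monodromy.
\end{theorem}

\begin{proof}
We first restrict to a curve. Let $R_1$ be the base ring of $G$. Its
dimension $d$ is positive, since $G$ and $G_0$ have different slopes. By
the theorem of Grothendieck and Katz \cite[Theorem 2.3.1]{katz}, the locus
where the Newton polygon lies on or above a given polygon is closed. Only
finitely many polygons can occur, so there is a nonzero $f$ in the maximal
ideal of $R_1$ such that the polygon is constant on $\spec R_1[1/f]$.
Extend $f$ to a system of parameters $f,f_2,\dots,f_d$, and let $\idp$ be a
prime containing $f_2,\dots,f_d$ with $\dim R_1/\idp=1$. Then
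$f\notin\idp$, and the normalization of $R_1/\idp$ is isomorphic to
$k\powser t$. After pulling back, we may assume that $R_1=k\powser t$.

Let $G^0$ be the identity component of $G$. Its special fiber $G_0^0$ is
local, and $G_0=G_0^0\times G_0^{\mathrm{et}}$. The product of $G^0$ with
the constant group $G_0^{\mathrm{et}}$ is a deformation of $G_0$ with the
same Newton polygon as $G$. Since $\lambda$ is not a slope of the second
factor, that factor affects neither the multiplicity of $\lambda$ nor the
$\lambda$-monodromy. By Lemma \ref{lemspecial}, the deformation
$(G^0)^{1+p^NX}\times G_0^{\mathrm{et}}$ has the required properties for
large $N$.
\end{proof}

\section{Polarizations}

\begin{theorem}\label{thpqp}
Let $(G,\Phi)$ be a pqp deformation of $(G_0,\Phi_0)$. Suppose that
$\lambda\ne1/2$ has multiplicity one in $G$ and is not a slope of $G_0$.
Then some pqp deformation of $(G_0,\Phi_0)$ over a power series ring over
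$k$ has the same Newton polygon as $G$ and has large $\lambda$-monodromy.
\end{theorem}

\begin{proof}
As in section four, we may assume that the base is $k\powser t$. Let $G'$
be the quotient of $G^0$ by its maximal multiplicative subgroup. The
formation of $G'$ commutes with duality, so $G'$ is pqp. Moreover $G_0$ is
the orthogonal product of $G_0'$ and an ordinary pqp group. As before, we
deform the ordinary factor trivially and replace $G$ by $G'$. Thus $G_0$
and $G_0^t$ are local, and we may use the notation of section three.

\emph{The perturbation.} By the equivalence of Section
\ref{subsecdisplay}, a principal quasi-polarization amounts to a perfect
alternating form $\psi$ on $P$ such that
\begin{equation}\label{eqform}
\mathsf v\bigl(\psi(F_1y,F_1y')\bigr)=\psi(y,y')\qquad(y,y'\in Q);
\end{equation}
see \cite[Definitions 18 and 19]{zink}. Let $Z\mapsto Z^*$ be the adjoint
for the form attached to $\Phi$. If $g^*g=1$, then \eqref{eqform} also
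holds for $gF_1$, so $G^g$ is a pqp deformation of $(G_0,\Phi_0)$. This
applies to the Cayley transforms
\[
g_N=(1+\tfrac12p^N\Xi)(1-\tfrac12p^N\Xi)^{-1}=1+p^N\Xi+O(p^{2N}),
\qquad \Xi=X-X^*.
\]
They have entries in $W(R)$ for $N\ge1$, even when $p=2$.

The involution $*$ is defined over $W(k\powser t)$, so it commutes with
$\Gamma$ and preserves $\mat_h(B(\calo_C))$. Equation \eqref{eqform}
implies that $\psi(Fy,Fy')=p\,\sigma(\psi(y,y'))$. Hence $*$ commutes with
$\phi$ and preserves $\cala$, and $e^*$ is the projector onto
$M_{1-\lambda}$. Since $\lambda\ne1/2$, we have $ee^*=e^*e=0$.

The matrix $Y'=Y-Y^*$ satisfies $Y'-\phi(Y')=\Xi$. Let $T\subset D$ be the
$\rat_p$-span of the elements $e(\gamma Y'-Y')$, for $\gamma\in\Gamma$. By
Lemma \ref{lemperturb}, it remains to prove that $T$ generates $D$ as a Lie
algebra.

\emph{Generation.} Write $\perp$ for orthogonal complements in $D$ under
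the trace form. For $\delta\in D$ we have
$\tr(\delta(\gamma Y'-Y'))=\tr((\delta-\delta^*)(\gamma Y-Y))$. So Lemma
\ref{lemtrace} gives
\begin{equation}\label{eqperp}
\delta\in T^\perp\quad\Longrightarrow\quad\delta-\delta^*\in\cala.
\end{equation}
If $e$ were in $T^\perp$, then $\cala$ would contain $e-e^*$ and its square
$e+e^*$, hence $e$, contrary to Lemma \ref{lempole}. So $T$ contains an
element of nonzero trace. We are done if $s=1$ or if $T^\perp=0$. As
$\lambda\neq1/2$, we may therefore assume that $s\ge3$ and $T^\perp\ne0$.

The algebra $I=\cala\cap(D\oplus D^*)$ is stable under $*$. Multiplication
by $e$ is a homomorphism $I\to D$ with kernel
$\cala\cap D^*=(\cala\cap D)^*=0$. Its image $A$ contains $T^\perp$, by
\eqref{eqperp}. Thus $A$ is a nonzero subalgebra of $D$, and hence a
division algebra containing $e$. It is isomorphic to its opposite algebra,
because $I$ is. This fails for $D$, whose Brauer class has order $s\ge3$.
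So $A\ne D$, and
\[
D=A\oplus A^\perp,\qquad 0\ne A^\perp\subset T,\qquad
[A,A^\perp]\subset A^\perp.
\]
We finish with an argument familiar from the theory of homogeneous spaces.
The Lie algebra generated by $A^\perp$ is normalized by $A$ and by
$A^\perp$, so it is a nonzero Lie ideal of $D$. It lies in the hyperplane
$e^\perp=[D,D]$, which is a form of $\mathfrak{sl}_s$ and hence simple. It
therefore equals $e^\perp$. Since $T$ also contains an element of nonzero
trace, $T$ generates $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thintropqp}]
By Theorem \ref{thpqp}, we need only see that the hypotheses exclude
$\lambda=1/2$. Suppose that a pqp deformation $G$ attains $1/2$. By
Definition \ref{defattain} and symmetry, every other slope of $G$ has the
same multiplicity in $G_0$. What remains of $G_0$ is isogenous either to
$H_{1/2}$ or to $H_0\times H_1$. In the second case the Newton polygon of
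$G_0$ would pass below that of $G$, contradicting the specialization
theorem. So $1/2$ is a slope of $G_0$.
\end{proof}

\appendix

\section{Artin--Schreier equations}

Let $C$, $S$, $L$ and $\Gamma$ be as in section three, and number the new
variables $x_1,\dots,x_n$. By \eqref{eqdefs}, $S$ is a directed union of
regular local rings. Hence $S[1/t]$ is a normal domain. It contains $C$,
and its elements are power series in $x$ whose coefficients are bounded for
the $t$-adic absolute value of $C$.

\begin{lemma}\label{lemas}
Let $a_1,\dots,a_n\in B(C)$. If the equation
\[
z-\sigma(z)=\sum_i a_i\ang{x_i}
\]
has a solution $z\in B(L)$ which is fixed by $\Gamma$, then every $a_i$
lies in $B(\calo_C)$.
\end{lemma}

\begin{proof}
After multiplying by a power of $p$, we may assume that $z\in W(L)$ and
$a_i\in W(C)$. Their reductions $y\in L$ and $c_i\in C$ modulo $p$ satisfy
\[
y-y^p=\sum_i c_ix_i.
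\]
The element $y$ is separable over $\Frac S$ and fixed by $\Gamma$, so it
lies in $\Frac S$. It is integral over $S[1/t]$, so it lies in $S[1/t]$.
Comparing the coefficients of $x_i,x_i^p,x_i^{p^2},\dots$ in turn, we find
that the coefficient of $x_i^{p^m}$ in $y$ is $c_i^{p^m}$. These are
bounded as $m\to\infty$, so $c_i\in\calo_C$.

Choose a finite extension $C'$ of $k\laurser t$ which contains the $c_i$.
The series
\[
w=\sum_{m\ge0}\sum_i\ang{c_ix_i}^{p^m}
\]
converges in
$W(\calo_{C'}\powser x)=\varprojlim_jW(\calo_{C'}\powser x/(x)^j)$. Thus
$w$ is fixed by $\Gamma$, and $w-\sigma(w)=\sum_i\ang{c_i}\ang{x_i}$. The
reduction of $z-w$ modulo $p$ is equal to its own $p$-th power, so
$z-w=\ell+pz'$ with $\ell\in\integ$ and $z'\in W(L)$. Write
$a_i=\ang{c_i}+pa_i'$. Then $z'$ is fixed by $\Gamma$, and
$z'-\sigma(z')=\sum_ia_i'\ang{x_i}$. Repeating the argument, we see that
all the Teichm\"uller digits of each $a_i$ lie in $\calo_C$.
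\end{proof}

\end{document}
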